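# Optimal Error Exponents for Time-Delay Estimation with Limited Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two sensors observe $\rho$-correlated white Gaussian signals with an unknown relative delay. One sensor sends $k$ bits to the other, which must identify the delay. The best known scheme, extremum encoding, has error exponent $\rho^2/(2-\rho^2)$ per bit. We determine the optimal exponent for every finite set of delays. For $D$ consecutive delays it equals $\frac{D}{D-1}\cdot\frac{\rho^2}{2(1-\rho^2)}$, so extremum encoding is always suboptimal, by an unbounded factor at high signal-to-noise ratio. For $2^{kR}$ consecutive delays we show that the capacity is $\rho^2$, and we find the reliability function at every rate. We also solve the baseband model with unknown phase, and prove that the same reliability function governs one-way generation of common randomness. Finally, for finite alphabets we establish the capacity, together with exponent bounds that meet at high rates for the binary symmetric source.

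**Index Terms:** Common randomness, distributed estimation, error exponents, extremum encoding, Gaussian isoperimetry, reliability function, time-delay estimation.

## I. Introduction

Estimating the delay between two noisy copies of a signal is a classical problem [1], which underlies synchronization, ranging and passive localization. The classical treatment gives both signals to one processor. When the sensors are remote from each other, one signal must first be compressed, and compression methods for this purpose were proposed in [2], [3].

A basic model of the resulting tradeoff was formulated by Weiss, Kochman and Wornell [4], [5]. In this model samples are plentiful, but the message contains only $k$ bits. Building on schemes for correlation inference [6], [7], they proposed *extremum encoding*, in which the encoder sends the position of the largest of $2^k$ samples. They proved that its error probability is $2^{-k\rho^2/(2-\rho^2)+o(k)}$. The bound in [4] also guarantees a vanishing error probability for $o(2^{k\rho^2/(2-\rho^2)})$ possible delays. The same exponent was obtained for complex signals with an unknown phase in [8], and the method was extended to detection in [9], [10].

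These works analyze particular schemes. Converse theorems are available for estimating a correlation [11], but we know of none that matches an error exponent for delay estimation. The difficulty is that the encoder may apply an arbitrary function to arbitrarily many samples.

A related problem is the generation of common randomness [12]. For Gaussian and binary symmetric sources, agreeing on $k$ bits requires about $(1-\rho^2)k$ bits of one-way communication. Below this threshold the exponent of the agreement probability is known [13], [14]. These results do not give the exponent of the disagreement probability above it.

In this paper we find the optimal exponents of the Gaussian delay and common randomness problems. The main results are the following.

- For a fixed set of delays, the optimal exponent is the value of a linear program, which has a closed form for consecutive delays.
- For exponentially many delays, the reliability function consists of three explicit pieces. The converse is tight at low rates as well as near capacity.
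- With an unknown phase, the optimal exponent is $\rho^2/(2(1-\rho^2))$ for every fixed set of delays.
- Common randomness generation has the same three-piece reliability function.

Our Gaussian schemes use at most $2^k$ encoder samples and do not depend on $\rho$, as is the case for extremum encoding. The converses allow any number of samples.

Section II defines the models and states the inequalities we use. Sections III and IV treat the real and baseband models. Section V concerns common randomness, Section VI concerns finite alphabets, and Section VII concludes. The longer proofs appear in the appendices.

## II. Source Models and Definitions

Throughout, $0<\rho<1$, $\bar\rho=\sqrt{1-\rho^2}$ and $\sigma=\rho/\bar\rho$, so that $\sigma^2$ is the signal-to-noise ratio (SNR). We write $\kappa=k\ln2$ and $[x]_+=\max\{x,0\}$. Relative entropy, in nats, is denoted by $\mathrm{KL}$. The standard Gaussian measure on $\mathbb R^N$ is $\gamma$, and $Q$ is the standard normal tail function. For $t\ge0$ we have $Q(t)=\exp(-t^2/2+O(\ln(2+t)))$.

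The *exponent* of a sequence $\epsilon_k$ is $\lim_{k\to\infty}-\frac1k\log_2\epsilon_k$. Lower and upper bounds on an exponent refer to the lower and upper limits, respectively.

### A. The Real Gaussian Model

Let $\mathcal D$ be a set of $D\ge2$ integers, and let the delay $d$ be uniform on $\mathcal D$. The encoder observes $(X_n)$ and the decoder observes
$$Y_n=\rho X_{n-d}+\bar\rho Z_n,$$
where all the $X_n$ and $Z_n$ are independent standard normal variables, independent of $d$.

A *$k$-bit scheme* consists of an encoder $f$, which maps finitely many samples of $X$ to $\{1,\dots,2^k\}$, and a decoder $g$, which maps the message and finitely many samples of $Y$ to $\mathcal D$. The infimum of the error probability over all $k$-bit schemes is denoted by $\epsilon(k,\mathcal D)$.

In the converse proofs we choose an interval of $N$ indices that contains every sample affecting the scheme under any delay. Let $T$ be the cyclic shift on this interval. It is orthogonal, and hence preserves $\gamma$. After dividing $Y$ by $\bar\rho$, the error probability given $d$ and $X=x\in\mathbb R^N$ is
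$$e_d(x)=\Pr\{g(f(x),\sigma T^dx+Z)\ne d\},\qquad Z\sim\gamma .$$

### B. The Baseband Model

In the model of [8], the variables $X_n$ and $Z_n$ are complex, with independent standard normal real and imaginary parts, and
$$Y_n=\rho e^{i\varphi}X_{n-d}+\bar\rho Z_n .$$
The phase $\varphi$ is unknown, and the error probability is maximized over it. The infimum over $k$-bit schemes is denoted by $\epsilon_{\rm B}(k,\mathcal D)$.

### C. Common Randomness

Here the sources are real Gaussian and there is no delay. From finitely many samples, the encoder computes a $c$-bit message and a finite-valued variable $K$ with $\max_i\Pr\{K=i\}\le2^{-k}$. The decoder estimates $K$ from the message and $Y$. The infimum of its error probability is denoted by $\epsilon_{\rm CR}(k,c)$.

### D. Gaussian Inequalities

We use four known results. All sets are Borel subsets of $\mathbb R^N$.

**(G1) Neyman–Pearson.** If $\Pr\{x+Z\in B\}\ge Q(t)$, then $\Pr\{x'+Z\in B\}\ge Q(t+\|x-x'\|)$. In particular, any test between $x+Z$ and $x'+Z$ errs with probability at least $Q(\|x-x'\|/2)$ under one of the two hypotheses.

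**(G2) Isoperimetry [15].** If $\gamma(A)\ge Q(a)$ and $r>0$, then $\gamma\{z:\operatorname{dist}(z,A)<r\}\ge Q(a-r)$.

**(G3) Transportation [16].** Talagrand's inequality $W_2^2(\mu,\gamma)\le2\,\mathrm{KL}(\mu\|\gamma)$, applied to $\mu=\gamma(\cdot\,|A)$, gives
$$\int\operatorname{dist}(z,A)^2\,d\gamma(z)\le2\ln\frac1{\gamma(A)} .$$

**(G4) Symmetric sets [17], [18].** If $B=-B$, $B'=-B'$ and $\delta=\operatorname{dist}(B,B')$, then
$$\gamma(B)\gamma(B')\le e^{-\delta^2/2}.$$
This is a case of the functional Blaschke–Santaló inequality, which states that even functions $F,G\ge0$ with $F(x)G(y)\le e^{-\langle x,y\rangle}$ satisfy $\int F\int G\le(2\pi)^N$. One takes $F=\mathbb 1_Be^{-\|x\|^2/2}$ and $G=\mathbb 1_{B'}e^{(\delta^2-\|y\|^2)/2}$.

## III. The Real Gaussian Model

### A. The Optimal Exponent for a Fixed Set of Delays

Let $\Delta=\{|d-d'|:d,d'\in\mathcal D,\ d\ne d'\}$, and define
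$$\beta(\mathcal D)=\max_\nu\ \min_{t\in\Delta}\int(1-\cos\omega t)\,d\nu(\omega),\tag{1}$$
where $\nu$ ranges over the probability measures on $[0,\pi]$.

**Theorem 1.** *For every fixed $\mathcal D$, the exponent of $\epsilon(k,\mathcal D)$ is $\sigma^2\beta(\mathcal D)/2$. Moreover, for every $k$,*
$$\epsilon(k,\mathcal D)\ge\frac1{2D}\,Q\Big(\sigma\sqrt{\beta(\mathcal D)(k+1)\ln2}\Big).\tag{2}$$

The encoder searches its signal for a block that resembles a fixed template of energy about $2\kappa$, and sends the position of that block. The template has spectrum close to the optimal $\nu$, which keeps its shifts far apart. In the converse, (G3) shows that the shifts of any likely encoding set pass near a common point. This limits their separation to that of a template. The proof is given in Appendix A.

### B. An Example: Consecutive Delays

**Corollary 1.** *If $\mathcal D$ consists of $D$ consecutive integers, the exponent of $\epsilon(k,\mathcal D)$ is*
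$$\frac D{D-1}\cdot\frac{\rho^2}{2(1-\rho^2)} .$$

*Proof.* We have $\sum_{d,d'}\cos\omega(d-d')=|\sum_de^{i\omega d}|^2\ge0$. Hence the average of $1-\cos\omega(d-d')$ over $d\ne d'$ is at most $D/(D-1)$, and so is $\beta$. Equality is attained by choosing $\omega$ uniformly from $\{2\pi j/D:1\le j<D\}$ and folding it into $[0,\pi]$. ∎

This is the setting of [4], [5]. Extremum encoding has exponent $\sigma^2/(2+\sigma^2)$, so the optimum is larger by the factor $\frac D{D-1}(1+\sigma^2/2)$. At an SNR of 20 dB the former exponent is about $0.98$, whereas the optimum exceeds $50$.

### C. The Reliability Function

We now let the number of delays grow with $k$. Put
$$R_1=\frac{\rho^4}{(2-\rho^2)^2},\qquad R_2=\frac{\rho^2}{(2-\rho^2)^2},$$
and define
$$E(R)=\begin{cases}\dfrac{\rho^2(1-\sqrt R)^2}{2(1-\rho^2)},&0\le R\le R_1,\\[3mm]\dfrac{\rho^2}{2-\rho^2}-R,&R_1\le R\le R_2,\\[3mm]\dfrac{(\rho-\sqrt R)^2}{1-\rho^2},&R_2\le R\le\rho^2 .\end{cases}\tag{3}$$

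**Theorem 2.** *Let $\mathcal D_k$ consist of $D_k$ consecutive integers, where $D_k\to\infty$ and $\frac1k\log_2D_k\to R$. If $R\le\rho^2$, the exponent of $\epsilon(k,\mathcal D_k)$ is $E(R)$. If $R>\rho^2$, then $\epsilon(k,\mathcal D_k)\to1$.*

The coding scheme sends the position of an *isolated* peak, that is, a large sample whose neighbors contain no unusual number of large values. Isolation costs only a constant factor in the probability of finding a peak. It removes the rare signals with a second peak nearby, which dominate the error probability of extremum encoding. The analysis appears in Appendix B.

The converse, given in Appendix C, has two steps. The first follows the idea of the Elias bound, with Gaussian isoperimetry replacing the counting of points in a ball. It extracts from any scheme an ordinary channel code of bounded energy. The second bounds the error probability of this code by the list-decoding argument of Shannon, Gallager and Berlekamp [19]. This second step amounts to the known converse for the infinite-bandwidth Gaussian channel [20].

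## IV. The Baseband Model

An unknown phase removes the dependence of the exponent on a fixed set of delays.

**Theorem 3.** *For every fixed $\mathcal D$, the exponent of $\epsilon_{\rm B}(k,\mathcal D)$ is $\sigma^2/2$. In addition, Theorem 2 holds with $\epsilon_{\rm B}$ in place of $\epsilon$.*

*Proof.* Appendix B covers complex samples, every phase and every individual delay, and it allows $D$ to be bounded. It therefore gives $E(R)$ for growing intervals. For a fixed $\mathcal D$, we apply it to an interval containing $\mathcal D$ and obtain $E(0)=\sigma^2/2$.

Appendix C uses only the orthogonality of $T$. With $\varphi=0$ and $\mathbb C^N=\mathbb R^{2N}$, it proves the converse for growing intervals.

It remains to prove the converse for a fixed $\mathcal D$. Consider a scheme with error probability $\epsilon$, and average its error probability given $X=x$ over the $2D$ pairs $(d,\varphi)\in\mathcal D\times\{0,\pi\}$. By Markov's inequality, this average is at most $2\epsilon$ on a set of measure at least $1/2$. Hence there is a set $A$ with $\gamma(A)\ge2^{-k-1}$ on which $f$ is constant and all $2D$ error probabilities are at most $4D\epsilon$.

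Fix $d\ne d'$, and let $\delta$ be the distance between the symmetric sets $T^d(A\cup-A)$ and $T^{d'}(A\cup-A)$. By (G4), $\delta^2\le4(k+1)\ln2$. By (G1),
$$4D\epsilon\ge Q(\sigma\delta/2)\ge Q\big(\sigma\sqrt{(k+1)\ln2}\big),$$
and the right side has exponent $\sigma^2/2$. ∎

## V. Generation of Common Randomness

**Theorem 4.** *Suppose that $k-c\to\infty$ and $(k-c)/k\to R\in[0,\rho^2]$. Then the exponent of $\epsilon_{\rm CR}(k,c)$ is $E(R)$.*

*Proof.* For achievability we add isolation to the peak-and-bin construction of [13], [14]. Arrange $2^k$ samples in $2^c$ rows of length $D=2^{k-c}$. Define isolated peaks as in Appendix B, taking the other entries of the row as the neighbors.

Let $K$ be the position of the isolated peak of largest magnitude. If there is none, let it be the position of the sample of largest magnitude. By symmetry, $K$ is exactly uniform. The encoder sends the row of $K$, and the decoder selects the largest $|Y_n|$ in that row.

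As in Appendix B, each row independently contains an isolated peak with probability at least $Dk^22^{-k-1}$. Thus no isolated peak exists with probability at most $e^{-k^2/2}$. When one exists, the bound (5) applies and gives the exponent $E(R)$.

For the converse, consider a scheme with error probability $\epsilon$. Messages of probability at least $2^{-c-1}$ carry at least half of the total probability. One of them, $m$, therefore has conditional error probability at most $2\epsilon$.

Each cell $\{f=m,K=i\}$ has measure at most $2^{-k}$. Merge these cells greedily into groups of measure between $2^{-k}$ and $3\cdot2^{-k}$, and ask the decoder only to identify the group. The groups with conditional error probability at most $4\epsilon$ cover at least half of $\{f=m\}$, so there are at least $2^{k-c}/12$ of them. Each contains a set of measure at least $2^{-k-1}$ on which the error probability given $X=x$ is at most $8\epsilon$. Lemma 1 of Appendix C, applied to these sets, completes the proof. ∎

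In this scheme the column of $K$ is uniform and independent of the message. It is therefore a perfectly secret key of $k-c$ bits.

## VI. Sources with Finite Alphabets

Let the $X_n$ be i.i.d. with law $P$ on a finite alphabet of at least two letters. Let $Y_n$ be the output of a discrete memoryless channel $W$ with input $X_{n-d}$. Assume that $P$ and $P_Y=PW$ have full support, and define $\epsilon(k,\mathcal D)$ as before. With $q$ ranging over input distributions and $V$ over channels, put
$$\phi_q(\lambda)=\min_V\{\mathrm{KL}(V\|W|q)+\lambda\,\mathrm{KL}(qV\|P_Y)\},$$
$$E_0(\lambda)=\sup_{q\ne P}\frac{\phi_q(\lambda)}{\mathrm{KL}(q\|P)},\qquad C=\sup_{q\ne P}\frac{\mathrm{KL}(qW\|P_Y)}{\mathrm{KL}(q\|P)} .$$
Let $E_{\rm r}(R)$ and $E_{\rm sp}(R)$ be the suprema of $E_0(\lambda)-\lambda R$ over $0\le\lambda\le1$ and over $\lambda\ge0$, respectively. The number $C$ is the strong data-processing constant, which is also the best exponent per bit in testing against independence [21].

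**Theorem 5.** *Let $\mathcal D_k$ be as in Theorem 2, with $R>0$. Then $\epsilon(k,\mathcal D_k)$ tends to $0$ if $R<C$ and to $1$ if $R>C$. Its exponent is at least $E_{\rm r}(R)$ and at most $\lim_{R'\uparrow R}E_{\rm sp}(R')$. These bounds coincide whenever $R>E_0(1)$.*

**Corollary 2.** *For uniform $\pm1$ sources with correlation $\rho$, the exponent of $\epsilon(k,\mathcal D_k)$ equals $E(R)$ for $R_2\le R\le\rho^2$.*

Both statements are proved in Appendix D. The converse is a change of channel, as in the usual sphere-packing bound [22]. It is carried out sequentially, so that its error terms depend on $k$ and not on the number of samples.

## VII. Conclusion

We determined the optimal error exponent of one-way Gaussian delay estimation for fixed sets of delays and for growing intervals, with and without an unknown phase. The same methods gave the reliability function of one-way Gaussian common randomness generation. For finite alphabets we found the capacity, but the exponent at low rates remains open. Interactive protocols and continuous delays are not covered by our results.

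## Appendix A

This appendix proves Theorem 1. We write $\beta=\beta(\mathcal D)$ and $b=\max\Delta$.

### Proof of the Achievability Part

In this part $T$ denotes the ordinary shift, $(Tx)_n=x_{n-1}$.

**Template generation:** Let $\nu$ attain (1), put $r_t=\int\cos\omega t\,d\nu(\omega)$, and fix $n>b$. The Fejér mean $\sum_{|t|<n}(1-|t|/n)r_te^{i\omega t}$ is nonnegative. By the Fejér–Riesz theorem, there is a real unit vector $v$ of length $n$ with $\langle v,T^tv\rangle=(1-|t|/n)r_t$ for $|t|<n$. Consequently,
$$\delta_n:=\min_{t\in\Delta}\|v-T^tv\|\longrightarrow\sqrt{2\beta}\qquad(n\to\infty).$$
Pad $v$ with $b$ zeros on each side, and put $a=\sqrt{2\kappa-4\ln k}$.

**Encoding:** Split $2^k$ samples into disjoint blocks of length $n+2b$. Send the index $j$ of the first block within Euclidean distance $1$ of $av$. If there is none, send an arbitrary index.

**Decoding:** Let $v_j$ be the template placed in block $j$. Output an $\ell\in\mathcal D$ that maximizes $\langle Y,T^\ell v_j\rangle$.

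**Analysis of the probability of error:** A block qualifies with probability
$$e^{-a^2/2}\int_{\|z\|\le1}\cosh(a\langle z,v\rangle)\,d\gamma(z)\ge\alpha k^22^{-k},$$
where $\alpha>0$ does not depend on $k$. Hence the probability that no block qualifies is $e^{-\Omega(k^2)}$.

Otherwise, fix $\ell\ne d$ and let $h=v_j-T^{\ell-d}v_j$. This vector is supported in block $j$, and $\langle v_j,h\rangle=\|h\|^2/2$. Therefore
$$\langle Y,T^dv_j-T^\ell v_j\rangle=\rho\langle X,h\rangle+\bar\rho\langle Z,T^dh\rangle\ge\rho\Big(\frac a2\|h\|^2-\|h\|\Big)+\bar\rho\langle Z,T^dh\rangle .$$
By the union bound, the error probability given $X$ is at most $DQ(\sigma(a\delta_n/2-1))$. Its exponent is $\sigma^2\delta_n^2/4$, which tends to $\sigma^2\beta/2$ as $n\to\infty$.

### Proof of the Converse Part

Consider a scheme with error probability $\epsilon$. The set where $\frac1D\sum_de_d(x)\le2\epsilon$ has measure at least $1/2$. Hence there is a set $A$ with $\gamma(A)\ge2^{-k-1}$ on which $f$ is constant and $e_d(x)\le2D\epsilon$ for all $d$. Put $\delta=\min_{t\in\Delta}\operatorname{dist}(A,T^tA)$. By (G1),
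$$2D\epsilon\ge Q(\sigma\delta/2).\tag{4}$$
It suffices to show that $\delta^2\le4\beta(k+1)\ln2$, and we may assume that $\delta>0$.

Fix $J>b$. Summing (G3) over the sets $TA,\dots,T^JA$, we find a point $z$, and points $x_j$ in the closures of $T^jA$, such that the vectors $u_j=x_j-z$ satisfy
$$\sum_{j=1}^J\|u_j\|^2\le2J(k+1)\ln2 .$$
Set $u_j=0$ for all other integers $j$. Since $T$ is an isometry, every $t\in\Delta$ satisfies
$$\sum_{j\in\mathbb Z}\|u_j-u_{j+t}\|^2\ge(J-b)\delta^2 .$$
Let $\nu$ be the probability measure on $[0,\pi]$ with density proportional to $\|\sum_ju_je^{-i\omega j}\|^2$. By Parseval's identity,
$$\sum_j\|u_j-u_{j+t}\|^2=2\int(1-\cos\omega t)\,d\nu(\omega)\cdot\sum_j\|u_j\|^2 .$$
By (1), the integral is at most $\beta$ for some $t\in\Delta$. Thus $(J-b)\delta^2\le4\beta J(k+1)\ln2$. Letting $J\to\infty$ and using (4) proves (2), and hence the theorem. ∎

## Appendix B

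This appendix proves the achievability part of Theorem 2 in both the real and the baseband models. In both models $\Pr\{|X_n|\ge s\}\le e^{-s^2/2}$ for $s\ge0$, and the same holds for $Z_n$. We assume that $\frac1k\log_2D\to R\le\rho^2$ and that $k$ is large. We do not need $D\to\infty$.

Put $a=\sqrt{2\kappa-6\ln k}$, so that $\Pr\{|X_n|\ge a\}\ge k^22^{-k}$. Also put
$$r=\sqrt{2\ln D},\qquad N_s=2^{s+2}De^{-s^2/2}.$$
The *neighbors* of $j$ are the samples $X_{j+t}$ with $0<|t|<D$. Call $j$ an *isolated peak* if $|X_j|\ge a$ and, for every integer $s\ge0$, at most $N_s$ neighbors have magnitude at least $s$.

**Encoding:** Split $2^k$ samples into disjoint blocks of length $3D$. Send the first isolated peak $j$ that lies in the middle third of a block. If there is none, send an arbitrary index.

**Decoding:** Output an $\ell\in\mathcal D$ that maximizes $|Y_{j+\ell}|$.

**Analysis of the probability of error:** The condition on the neighbors always holds for $s=0$. For $s\ge1$ it fails with probability at most $2^{-s-1}$, by Markov's inequality. Since the neighbors are independent of $X_j$, a given index is an isolated peak with probability at least $k^22^{-k-1}$.

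For $s\ge r+3$ we have $N_s<1$. The neighbors of an isolated peak therefore have magnitude less than $r+4$, which is less than $a$ because $R<1$. It follows that a middle third contains at most one isolated peak, and so it contains one with probability at least $Dk^22^{-k-1}$. There are at least $2^k/(4D)$ independent blocks. Hence the encoder fails to find a peak with probability at most $e^{-k^2/8}$.

Now condition on $d$ and on a signal $X$ for which the encoder finds a peak $j$. By the triangle inequality, a decoding error implies that
$$\sigma a-|Z_{j+d}|\le\sigma|X_{j+t}|+|Z_{j+d+t}|$$
for some $0<|t|<D$. Let $s=\lfloor|X_{j+t}|\rfloor$ and $u=\min\{\lfloor|Z_{j+d}|\rfloor,\lceil\sigma a\rceil\}$. Then
$$|Z_{j+d+t}|\ge w(s,u):=[\sigma(a-s-1)-u-1]_+ .$$
At most $N_s$ values of $t$ correspond to each $s$. Since the noise samples are independent, the conditional error probability is at most
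$$\sum_{0\le s<r+3}\ \sum_{u=0}^{\lceil\sigma a\rceil}e^{-u^2/2}\min\big\{1,\,N_se^{-w(s,u)^2/2}\big\}.\tag{5}$$

This sum has $O(k)$ terms, and $2^{s+2}=e^{O(\sqrt k)}$ in each. Divide $s$, $u$ and $w$ by $\sqrt{2\kappa}$, and pass to a convergent subsequence of the largest terms. The exponent of (5) is then seen to be at least
$$F(R)=\min\big\{u^2+[w^2+s^2-R]_+:\ 0\le s\le\sqrt R,\ \ u,w\ge0,\ \ u+w\ge\sigma(1-s)\big\}.$$
It remains to show that $F(R)\ge E(R)$.

Suppose first that $R\le R_2$. Since $u^2+w^2\ge(u+w)^2/2$,
$$F(R)\ge\min_{0\le s\le\sqrt R}\Big\{\frac{\sigma^2(1-s)^2}2+s^2-R\Big\}.$$
The convex function in braces has its unconstrained minimum at $s=\sigma^2/(\sigma^2+2)=\sqrt{R_1}$. Substituting $s=\min\{\sqrt R,\sqrt{R_1}\}$ gives the first two lines of (3).

Suppose next that $R\ge R_2$, and put $y=\sqrt{w^2+s^2}$. By the Cauchy–Schwarz inequality, $w+\sigma s\le y/\bar\rho$, so $u\ge[\rho-y]_+/\bar\rho$. Hence
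$$F(R)\ge\min_{y\ge0}\Big\{\frac{[\rho-y]_+^2}{\bar\rho^2}+[y^2-R]_+\Big\}.$$
This function is nonincreasing for $y\le\sqrt R$. It is nondecreasing for $y\ge\sqrt R$, because the convex function $[\rho-y]_+^2/\bar\rho^2+y^2$ is minimized at $y=\sqrt{R_2}$. Its value at $\sqrt R$ is the third line of (3). ∎

## Appendix C

This appendix proves the converse part of Theorem 2. The main step is the following lemma, in which $N$, $L$, the sets and the map $g$ may all depend on $k$.

**Lemma 1.** *Fix $\alpha>0$ and $R\in[0,\rho^2]$. Let $A_1,\dots,A_L\subseteq\mathbb R^N$ satisfy $\gamma(A_i)\ge\alpha2^{-k}$, where $L\to\infty$ and $\liminf\frac1k\log_2L\ge R$. Suppose that a map $g$ satisfies*
$$\Pr\{g(\sigma x+Z)\ne i\}\le\eta_k\quad\text{for all }i\text{ and all }x\in A_i .$$
*Then the exponent of $\eta_k$ is at most $E(R)$.*

*Proof.* Put $\tau=\sqrt{2\kappa}$ and define $a$ by $Q(a)=\alpha2^{-k}$, so that $a/\tau\to1$. Fix $\theta\in[0,1]$, an integer $J\ge1$, and $s,t\ge0$ such that either $s^2+t^2<R$ or $s=t=0$. For large $k$ we have $a>s\tau$ and
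$$LQ(s\tau)Q(t\tau)\ge J.\tag{6}$$

*Step 1: extracting a code.* By (G2), the $(a-s\tau)$-neighborhood of each $A_i$ has measure at least $Q(s\tau)$. Some point $z$ therefore lies in at least $LQ(s\tau)$ of these neighborhoods. Let $\mathcal I$ be the set of their indices. For each $i\in\mathcal I$, choose $x_i\in A_i$ such that $u_i=\sigma(x_i-z)$ has norm at most
$$U=\sigma(a-s\tau).$$

*Step 2: splitting the observation.* Let $Z',Z''\sim\gamma$ be independent, and put
$$Y_i'=\sqrt\theta\,u_i+Z',\qquad Y_i''=\sqrt{1-\theta}\,u_i+Z''.$$
Then $\sigma z+\sqrt\theta\,Y_i'+\sqrt{1-\theta}\,Y_i''$ has the law of $\sigma x_i+Z$. Define
$$p_i(y)=\Pr\{g(\sigma z+\sqrt\theta\,y+\sqrt{1-\theta}\,Y_i'')\ne i\},$$
$$p_*=Q\Big(U\sqrt{\tfrac{(1-\theta)(J+1)}{2J}}\Big),\qquad\Lambda(y)=\{i\in\mathcal I:p_i(y)<p_*\}.$$

Any $J+1$ vectors of norm at most $U$ have squared pairwise distances that sum to at most $(J+1)^2U^2$. Two of them are therefore within distance $U\sqrt{2(J+1)/J}$. Applying (G1) to the observation $Y''$ shows that these two indices cannot both belong to $\Lambda(y)$. Thus $|\Lambda(y)|\le J$ for every $y$.

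It follows from (6) that some $i\in\mathcal I$ satisfies
$$\gamma\{y:i\in\Lambda(y)\}\le J/|\mathcal I|\le Q(t\tau).$$
By (G1), $\Pr\{i\notin\Lambda(Y_i')\}\ge Q(\sqrt\theta\,U-t\tau)$. Consequently,
$$\eta_k\ge\mathbb E\,p_i(Y_i')\ge p_*\,Q(\sqrt\theta\,U-t\tau).$$
Let $k\to\infty$ and then $J\to\infty$. The exponent of $\eta_k$ is at most
$$[\sqrt\theta\,w-t]_+^2+\frac{(1-\theta)w^2}2,\qquad w=\sigma(1-s).\tag{7}$$
By continuity, this bound holds whenever $s^2+t^2\le R$.

*Step 3: choosing the parameters.*

- If $R\le R_1$, take $s=\sqrt R$ and $t=\theta=0$. Then (7) equals $\sigma^2(1-\sqrt R)^2/2$.
- If $R_1\le R\le R_2$, take $s=\sqrt{R_1}$, $t=\sqrt{R-R_1}$ and $\theta=4t^2/w^2$. Here $w^2=4(R_2-R_1)$, so $\theta\le1$. Then (7) equals $w^2/2-t^2=\rho^2/(2-\rho^2)-R$.
- If $R\ge R_2$, take $s=\rho\sqrt R$, $t=\bar\rho\sqrt R$ and $\theta=1$. Then (7) equals $(\rho-\sqrt R)^2/\bar\rho^2$. ∎

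**The exponent for $R\le\rho^2$.** Consider schemes with error probabilities $\epsilon_k$. Messages of probability at least $2^{-k-1}$ carry at least half of the total probability, so one of them, $m$, has conditional error probability at most $2\epsilon_k$. Given $m$, at least $D_k/2$ delays have conditional error probability at most $4\epsilon_k$. For each such $d$, Markov's inequality shows that
$$A_d=T^d\{x:f(x)=m,\ e_d(x)\le8\epsilon_k\}$$
has measure at least $2^{-k-2}$. Lemma 1, with the map $g(m,\cdot)$ and $\eta_k=8\epsilon_k$, bounds the exponent by $E(R)$.

**The strong converse.** Suppose that the success probability is at least $p>0$ along a subsequence. Messages of probability less than $p2^{-k-1}$ contribute at most $p/2$. Hence some message $m$ of probability at least $p2^{-k-1}$ has conditional success probability at least $p/2$. Given $m$, at least $pD_k/4$ delays have success probability at least $p/4$. Their decoding regions are disjoint, so one such delay $d$ has a region $B$ with
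$$\Pr\{\sigma X+Z\in B\}\le\frac4{pD_k}.\tag{8}$$

The set $A=T^d\{x:f(x)=m,\ 1-e_d(x)\ge p/8\}$ has measure at least $p^22^{-k-4}$. Define $a$ and $b$ by $Q(a)=p^22^{-k-4}$ and $Q(b)=p/8$. By (G2), the $\bar\rho^2a$-neighborhood of $A$ has measure at least $Q(\rho^2a)$. By (G1), every $x$ in this neighborhood satisfies $\Pr\{\sigma x+Z\in B\}\ge Q(b+\rho\bar\rho a)$. The left side of (8) is therefore at least
$$Q(\rho^2a)\,Q(b+\rho\bar\rho a)=2^{-k\rho^2+o(k)} .$$
This forces $R\le\rho^2$, and completes the proof of Theorem 2. ∎

## Appendix D

This appendix proves Theorem 5 and Corollary 2. We restrict $V$ to the compact convex set of channels that vanish wherever $W$ does. On this set all the divergences below are continuous in $(q,V)$.

### Proof of the Achievability Part

Fix $q\ne P$, put $n=\lfloor(\kappa-\sqrt k)/\mathrm{KL}(q\|P)\rfloor$, and let $q_n$ be an $n$-type within $O(1/n)$ of $q$.

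**Encoding:** Take $2^k$ disjoint windows of length $(n+1)D$. In each window, examine the positions $\mathcal S=\{D,2D,\dots,nD\}$. Send the first window in which these samples have type $q_n$.

**Decoding:** With positions measured from the start of that window, output an $\ell\in\mathcal D$ that maximizes the divergence of the type of $Y_{\mathcal S+\ell}$ from $P_Y$.

**Analysis of the probability of error:** A window qualifies with probability $e^{-n\mathrm{KL}(q\|P)+O(\ln n)}\ge k^22^{-k}$. Hence the encoder fails with probability at most $e^{-k^2}$.

For $\ell\ne d$, the vector $Y_{\mathcal S+\ell}$ depends only on source samples that the encoder did not examine. It is therefore i.i.d. with law $P_Y$ and independent of $Y_{\mathcal S+d}$. By the standard type estimates [22], for $0\le\lambda\le1$ the decoding error probability is at most
$$n^{O(1)}\max_Ve^{-n\mathrm{KL}(V\|W|q_n)}\min\{1,De^{-n\mathrm{KL}(q_nV\|P_Y)}\}\le n^{O(1)}D^\lambda e^{-n\phi_{q_n}(\lambda)} .$$
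Optimizing over $q$ and $\lambda$ gives $E_{\rm r}(R)$.

As $\lambda\downarrow0$, a minimizer in $\phi_q(\lambda)$ satisfies $\mathrm{KL}(V\|W|q)=O(\lambda)$, and so $\phi_q(\lambda)/\lambda\to\mathrm{KL}(qW\|P_Y)$. Thus $E_{\rm r}(R)>0$ for $R<C$.

### Proof of the Converse Part

Fix $0<R'<R$ with $E'=E_{\rm sp}(R')<\infty$. By the minimax theorem, for every $q$,
$$\min_V\sup_{\lambda\ge0}\big\{\mathrm{KL}(V\|W|q)+\lambda[\mathrm{KL}(qV\|P_Y)-R'\,\mathrm{KL}(q\|P)]\big\}\le E'\,\mathrm{KL}(q\|P).$$
Hence there is a channel $V_q$ such that
$$\mathrm{KL}(qV_q\|P_Y)\le R'\,\mathrm{KL}(q\|P),\qquad\mathrm{KL}(V_q\|W|q)\le E'\,\mathrm{KL}(q\|P).\tag{9}$$

Consider schemes with error probabilities $\epsilon_k$, and select a message $m$ as in Appendix C. At least $D_k/2$ delays have conditional error probability at most $4\epsilon_k$. One of them, $d$, has a decoding region $B$ with $P_Y^N(B)\le2/D_k$. Put $A=T^d\{f=m\}$. Let $M_0$ be the law under which $X\sim P^N(\cdot\,|A)$ and $Y$ is the undelayed output of $W$. Then $M_0\{Y\notin B\}\le4\epsilon_k$.

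Let $q_t$ be the conditional law of $X_t$ given $X_1,\dots,X_{t-1}$ under $M_0$. Define $M$ by keeping the law of $X$ and using the channel $V_t=V_{q_t}$ at time $t$. Set
$$L_0=\sum_t\ln\frac{q_t(X_t)}{P(X_t)},\qquad L_1=\sum_t\ln\frac{(q_tV_t)(Y_t)}{P_Y(Y_t)},\qquad L_2=\sum_t\ln\frac{V_t(Y_t|X_t)}{W(Y_t|X_t)} .$$
The first sum is the constant $\ln(1/P^N(A))\le\kappa+O(1)$. Let $K_i$ be the sum of the conditional means of the terms of $L_i$ under $M$, given the past of $(X,Y)$. By (9), $K_1\le R'K_0$ and $K_2\le E'K_0$.

All the likelihood ratios above are bounded by a constant that depends only on $P$ and $W$. On any bounded subinterval of $[0,\infty)$ we have $x\ln^2x=O(x\ln x-x+1)$. The conditional second moment of each term is therefore at most a constant times its conditional mean. Since martingale differences are orthogonal,
$$\mathbb E_M(L_i-K_i)^2=O(\mathbb E_MK_i)=O(k),\qquad i=0,1,2,$$
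uniformly in $N$. By Chebyshev's inequality, there is an event $\mathcal G$ with $M(\mathcal G)\to1$ on which
$$L_1\le R'\kappa+O(k^{2/3}),\qquad L_2\le E'\kappa+O(k^{2/3}).$$

Summing successively over $x_N,\dots,x_1$ shows that the $Y$-marginal of the measure $e^{-L_1}M$ is at most $P_Y^N$. Hence
$$M(\mathcal G\cap\{Y\in B\})\le e^{R'\kappa+O(k^{2/3})}P_Y^N(B)\longrightarrow0.\tag{10}$$
Since $M_0=e^{-L_2}M$ on the support of $M$, we obtain
$$4\epsilon_k\ge M_0\{Y\notin B\}\ge(1-o(1))\,e^{-E'\kappa-O(k^{2/3})}.$$
Letting $R'\uparrow R$ proves the upper bound on the exponent.

If $R>C$, then (9) holds with $V_q=W$, $R'=C$ and $E'=0$, in which case $M=M_0$. Suppose that the success probability is at least $p>0$ along a subsequence. The selection leading to (8) gives sets with
$$P^N(A)\ge p2^{-k-1},\qquad P_Y^N(B)\le\frac4{pD_k},\qquad M_0\{Y\in B\}\ge\frac p4.$$
The argument for (10) applies to these sets and gives a contradiction.

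Finally, $\phi_q$ is concave and $\phi_q(0)=0$, so $E_0(\lambda)\le\lambda E_0(1)$ for $\lambda\ge1$. Thus $E_{\rm sp}=E_{\rm r}$ at rates above $E_0(1)$. Since $E_{\rm r}$ is continuous, the two bounds coincide there. ∎

### Proof of Corollary 2

We use the connection between such divergence bounds and reverse hypercontractivity [23]. For $\psi>0$, write $(W\psi)(x)=\sum_yW(y|x)\psi(y)$ and $\|\psi\|_p=(\mathbb E\psi^p)^{1/p}$, where the expectation is under the uniform law. For $\lambda>0$, the variational formula for relative entropy reads
$$\lambda\,\mathrm{KL}(\mu\|P_Y)=\sup_{\psi>0}\{\ln\|\psi\|_{-1/\lambda}-\mathbb E_\mu\ln\psi\}.\tag{11}$$
Together with the minimax theorem, it gives
$$\phi_q(\lambda)=\sup_{\psi>0}\{\ln\|\psi\|_{-1/\lambda}-\mathbb E_q\ln W\psi\}.\tag{12}$$

Borell's inequality [24] states that $\|W\psi\|_{p'}\ge\|\psi\|_p$ whenever $p'<p<1$ and $\rho^2\le(1-p)/(1-p')$. Put $\xi=\lambda\rho^2/(1+\lambda\bar\rho^2)$, and apply the inequality with $p=-1/\lambda$ and $p'=-1/\xi$. Since $P=P_Y$, (11) and (12) yield $\phi_q(\lambda)\le\xi\,\mathrm{KL}(q\|P)$.

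In the other direction, let $q$ have mean $u\to0$, and take $\psi(y)=e^{-by}$ with $b=\rho u/(\bar\rho^2+1/\lambda)$. The expression in (12) is
$$\rho ub-\frac{b^2}2\Big(\bar\rho^2+\frac1\lambda\Big)+O(u^3)=\frac{\xi u^2}2+O(u^3),$$
whereas $\mathrm{KL}(q\|P)=u^2/2+O(u^4)$. Therefore $E_0(\lambda)=\lambda\rho^2/(1+\lambda\bar\rho^2)$.

For $0<R\le\rho^2$, the maximum of $E_0(\lambda)-\lambda R$ over $\lambda\ge0$ is $(\rho-\sqrt R)^2/\bar\rho^2$. It is attained at $\lambda=(\rho/\sqrt R-1)/\bar\rho^2$, which is at most $1$ exactly when $R\ge R_2$. The corollary now follows from Theorem 5. ∎
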